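# A short proof that the rigged configuration bijection commutes with the Kashiwara operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakamoto proved that the rigged configuration bijection of types $A_n^{(1)}$ and $D_n^{(1)}$ intertwines the classical Kashiwara operators, for arbitrary tensor products of Kirillov–Reshetikhin crystals. We give a short, self-contained proof. The box-removal step of the bijection factors into one-box operators, namely the star operators of Salisbury and Scrimshaw, applied to configurations with negative coriggings. This reduces the theorem to one lemma about a single node of the Dynkin diagram.

## 1. Introduction

Let $B=B^{r_1,s_1}\otimes\cdots\otimes B^{r_L,s_L}$ be any tensor product of Kirillov–Reshetikhin (KR) crystals of type $A_n^{(1)}$ or $D_n^{(1)}$, spin nodes included. Let $\mathrm{RC}(B)$ be the corresponding set of rigged configurations, not necessarily of highest weight. We prove the following theorem.

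**Theorem 1** (Sakamoto [Sak, Theorem 4.1]). *Suppose that the rigged configuration bijection $\Phi\colon \mathrm{RC}(B)\to B$ is well defined. Then, with $\Phi(0)=0$,*
$$\Phi\circ f_i=f_i\circ\Phi\qquad\text{and}\qquad \Phi\circ e_i=e_i\circ\Phi\qquad(1\le i\le n).$$

The hypothesis is Sakamoto's own, and is spelled out in §2.4.

**Previous work.** The bijection goes back to [KKR, KR, KSS] in type $A$ and to [OSSh, Sch1, OSaS] in type $D$. Its well-definedness in type $D$ was established in general in [OSSS]. Schilling [Sch2] defined the Kashiwara operators on rigged configurations.

Deka and Schilling treated Theorem 1 in type $A$ in Appendix C of the preprint version of [DS]; see [Sak, §8] for a discussion of that argument. The only proof of the full theorem known to us is Sakamoto's, which is the one cited in the later papers [OSSS, OScS, Scr]. It compares a Kashiwara operator with an entire box-removal step $\delta$. This takes five main cases with many nested subcases [Sak, §5], and eight further statements for the situations in which an operator vanishes [Sak, §§6–7].

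**What is new.** Our contribution is the proof, which has three steps.

1. We remove the tensor factor *first*. Some coriggings become $-1$, and $\delta$ is exactly the process of repairing them one box at a time with operators $e_a^*$ (§3).
2. We compare $f_i$ with a *single* operator $e_a^*$. This is immediate for $a\ne i$, and takes three short cases for $a=i$ (§4).
3. A sequence of repairs for $x$ is then also a sequence of repairs for $f_ix$, which needs at most one more. The tensor product rule follows (§5).

Both types are treated at once, and the two visits of $\delta$ to a node in type $D$ need no separate analysis. The left-box reduction is not needed, and the statement for $e_i$ follows formally from the one for $f_i$. Sections 3–6 contain the whole proof. They use only the definitions and the tensor product rule. Section 7 shows that the hypothesis need only be checked on highest weight elements.

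**Credit for ideas.** The operators $e_a^*$ are due to Salisbury and Scrimshaw [SS], who showed that they give the star crystal structure on the rigged configuration model of $B(\infty)$. They also suggested that there should be a link with $\Phi$; Lemma 2 provides one. Lemma 5 is modelled on the relations between the two crystal structures of $B(\infty)$ [KS], which [SS] verifies in that model. We need it for other configurations and prove it from scratch. Reading $\delta$ as a walk in a crystal graph is an idea of Okado and Sano [OSano], developed in [Scr]. Concavity of vacancy numbers is classical, and spin columns are handled by doubling as in [Sch1, Sak].

## 2. Definitions

This section restates the definitions of [Sak] in a convenient notation.

### 2.1. Crystals

Let $(A_{ac})$ be the Cartan matrix of type $A_n$ or $D_n$, with simple roots $\alpha_a$, simple coroots $h_a$ and fundamental weights $\Lambda_a$. We call the nodes $1,\dots,n$ *colours*, and write $\mathrm{wt}_a(u)=\langle h_a,\mathrm{wt}(u)\rangle$. The tensor product rule is
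$$
f_i(u\otimes v)=\begin{cases}f_iu\otimes v&\text{if }\varepsilon_i(u)\ge\varphi_i(v),\\ u\otimes f_iv&\text{if }\varepsilon_i(u)<\varphi_i(v).\end{cases}\tag{1}
$$
For several factors this is the signature rule. Each factor contributes $\varphi_i$ signs $+$ followed by $\varepsilon_i$ signs $-$. Pairs $-+$ are cancelled repeatedly, and $f_i$ acts on the factor containing the rightmost surviving $+$.

Let $V$ be the vector crystal. Its elements, the *letters*, are $1\prec\dots\prec n+1$ in type $A_n$, and $1\prec\dots\prec n-1\prec n,\bar n\prec\overline{n-1}\prec\dots\prec\bar1$ in type $D_n$. A letter $b$ satisfies
$$\mathrm{wt}_a(b)\in\{-1,0,1\},\qquad \varphi_a(b)=\max(0,\mathrm{wt}_a(b)),\qquad \varepsilon_a(b)=\max(0,-\mathrm{wt}_a(b)).$$

In type $D_n$ there are also two spin crystals. Their elements, the *spin columns*, are the $\sigma\in\{+,-\}^n$. For $i<n$, $f_i$ changes $(\sigma_i,\sigma_{i+1})=(+,-)$ to $(-,+)$. The operator $f_n$ changes $(\sigma_{n-1},\sigma_n)=(+,+)$ to $(-,-)$. In all other cases these operators give $0$.

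An element of $B^{r,s}$ is represented by its KR tableau. This consists of $s$ spin columns if the type is $D_n$ and $r\ge n-1$, and is an $r\times s$ array of letters otherwise. The classical Kashiwara operators act through the reading word, with columns read from left to right and each column of letters from bottom to top [Sak, §2.2]. Thus $B$ is a subcrystal of a tensor product $W$ of vector and spin crystals. We use nothing else about KR tableaux.

### 2.2. Configurations

Let $\mu=(\mu^{(1)},\dots,\mu^{(n)})$ be a tuple of partitions. A *configuration* $y$ over $\mu$ is a finite multiset of *strings*. Each string has a colour, a positive integer *length* and an integer *rigging*. An *$a$-string* is a string of colour $a$.

Let $\nu^{(a)}$ be the partition formed by the lengths of the $a$-strings, and put $Q_l(\lambda)=\sum_j\min(l,\lambda_j)$. The *vacancy numbers* and the *weight* are
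$$
P_a(l)=Q_l(\mu^{(a)})-\sum_cA_{ac}\,Q_l(\nu^{(c)}),\qquad
\mathrm{wt}(y)=\sum_a\big(|\mu^{(a)}|\Lambda_a-|\nu^{(a)}|\alpha_a\big).
$$
For large $l$ we have $P_a(l)=P_a(\infty)=\mathrm{wt}_a(y)$.

The *corigging* of an $a$-string of length $l$ is $P_a(l)$ minus its rigging. A string is *singular* if its corigging is $0$. A configuration is *admissible* if all its coriggings are nonnegative, and $\mathrm{Adm}(\mu)$ denotes the set of these.

By convention, each colour also has infinitely many *empty* strings, whose length, rigging and corigging are $0$. Put
$$
\varepsilon_a(y)=-\min\{\text{riggings of $a$-strings}\},\qquad
\varepsilon_a^*(y)=-\min\{\text{coriggings of $a$-strings}\},
$$
and $\varphi_a(y)=\varepsilon_a(y)+\mathrm{wt}_a(y)$. Both $\varepsilon_a$ and $\varepsilon_a^*$ are nonnegative. Strings with the same colour, length and rigging are interchangeable, so ties in the choices below never affect the result.

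Define $F_iy$ as follows. Take a longest $i$-string among those of minimal rigging, lengthen it by $1$, and lower its rigging by $1$. Keep the **coriggings** of all other strings. Explicitly, if the chosen string had length $\ell$, then
$$
\text{the rigging of any other $a$-string of length $l$ changes by }\begin{cases}-A_{ai}&\text{if }l>\ell,\\0&\text{if }l\le\ell.\end{cases}\tag{2}
$$
In particular, $F_i$ does not depend on $\mu$.

For admissible $x$, the Kashiwara operator is $f_ix=F_ix$ if $F_ix$ is admissible, and $f_ix=0$ otherwise. The operator $e_i$ gives $0$ if $\varepsilon_i=0$. Otherwise it takes a shortest $i$-string among those of minimal rigging, shortens it by $1$, raises its rigging by $1$, and keeps all other coriggings.

Let $m=-\varepsilon_i(y)$. In $F_iy$ the lengthened string has rigging $m-1$. By (2), the other $i$-strings have rigging at least $m$ if their length is at most $\ell$, and at least $(m+1)-2$ otherwise. Hence
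$$
\varepsilon_i(F_iy)=\varepsilon_i(y)+1,\qquad \varphi_i(F_iy)=\varphi_i(y)-1,\qquad e_iF_iy=y.\tag{3}
$$

To $B$ we attach the $\mu$ in which $\mu^{(r)}$ has one row of length $s$ for each factor $B^{r,s}$. An admissible configuration is of *highest weight* if all its riggings are nonnegative. The set $\mathrm{RC}(B)\subseteq\mathrm{Adm}(\mu)$ is generated from the highest weight configurations by the $f_i$.

### 2.3. The box-removal map

We encode $V$ by the following poset $H$, in which $[a]$ and $[a]'$ have colour $a$:
$$
\begin{aligned}
A_n&:\quad [1]<[2]<\dots<[n],\\
D_n&:\quad [1]<\dots<[n-2]<\big\{[n-1],[n]\big\}<[n-2]'<\dots<[1]'.
\end{aligned}
$$
In type $D_n$ the elements $[n-1]$ and $[n]$ are incomparable. Letters correspond to lower order ideals of $H$. The letter $1$ is the empty ideal, and an $a$-arrow of $V$ adds an element of colour $a$.

Fix a letter $\omega$, and let $H_\omega$ be the complement of its ideal. For an ideal $K$ of $H_\omega$, let $b_K$ be the letter reached from $\omega$ by adding the elements of $K$. Call $p\in H_\omega$ *addable* to $K$ if $p\notin K$ and every $q<p$ in $H_\omega$ lies in $K$. Two properties are evident.

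* **(H1)** Elements with equal or adjacent colours are comparable.
* **(H2)** $\mathrm{wt}_a(b_K)=1$ if and only if some $p$ of colour $a$ is addable to $K$. In that case $f_ab_K=b_{K\cup\{p\}}$.

Let $\mu-\omega$ be obtained from $\mu$ by deleting a row of length $1$ from $\mu^{(a)}$ whenever $\mathrm{wt}_a(\omega)=1$, and adding one whenever $\mathrm{wt}_a(\omega)=-1$. We use this notation only when the rows to be deleted exist.

Let $x\in \mathrm{Adm}(\mu)$. Go through $H_\omega$ from the bottom up and select strings as follows. Suppose that a string $S_q$ has been selected for every $q<p$. A *candidate at $p$* is a nonempty singular string of $x$, of the same colour as $p$, that is different from every $S_q$ with $q<p$ and at least as long as each of them. If there is a candidate, select a shortest one, $S_p$, and let $\ell_p$ be its length.

The elements at which a string is selected form an ideal $J$, and $p\mapsto\ell_p$ is weakly increasing on $J$. For an ideal $K\subseteq J$, define a configuration $y_K$ **over $\mu-\omega$** from $x$: shorten each $S_p$ with $p\in K$ by $1$, make these strings singular for the new vacancy numbers, and keep all other riggings. Finally, put
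$$\delta_\omega(x)=b_J\otimes y_J .$$
The numbers $\ell^{(a)}$ and $\ell_{(a)}$ of [Sak, §3.3] are our $\ell_{[a]}$ and $\ell_{[a]'}$.

### 2.4. The map $\Phi$

Let $B^{r,s}$ be the leftmost factor of $B$. The map $\gamma$ splits a row of length $s$ in $\mu^{(r)}$ into rows of lengths $1$ and $s-1$, and keeps all strings and riggings. It raises $P_r(l)$ by $1$ for $0<l<s$ and changes no other vacancy number.

The *column map* $C$ extracts the leftmost column. In the products below, each $\delta_\omega$ acts on the last tensor factor.

* If $r$ is not a spin node, then $C=\delta_1\delta_2\cdots\delta_r\gamma$. Its value is a word of $r$ letters followed by a configuration.
* Let $r$ be a spin node. For a configuration $y$, let $\hat y$ be obtained by doubling all lengths, all riggings and all rows of $\mu$. For a spin column $\sigma$, let $\hat\sigma\in V^{\otimes n}$ be the decreasing word containing $j$ if $\sigma_j=+$, and $\bar j$ if $\sigma_j=-$. Put
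$$\Delta=\delta_1\cdots\delta_{n-1}\delta_\omega\gamma',$$
where $\omega=n$ if $r=n$, $\omega=\bar n$ if $r=n-1$, and $\gamma'$ splits a row of length $2$ at the node $r$. If $\Delta(\widehat{\gamma x})$ has the form $\hat\sigma\otimes\hat y$, then $C(x)=\sigma\otimes y$. Otherwise $C(x)$ is undefined.

These are the maps of [Sak, §§3.3 and 4.5]. There a splitting and the following $\delta_\omega$ are combined into one step, in which the search starts at length $s$ (at length $2$ for $\gamma'$). The result is the same: after splitting, no nonempty $r$-string shorter than $s$ is singular, and strings of length at least $s$ keep their coriggings.

Applying column maps until $\mu$ is exhausted gives
$$\Psi(x)=\Phi(x)\otimes z,$$
where $\Phi(x)\in W$ and $z$ is a configuration over the empty $\mu$. This defines $\Phi$. The hypothesis of Theorem 1 says that $\Phi$ is defined on all of $\mathrm{RC}(B)$ and maps it bijectively onto $B\subseteq W$.

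## 3. Factoring the box-removal map

Let $y$ be a configuration with $\varepsilon_a^*(y)=1$. Define $e_a^*y$ as follows. Take a shortest $a$-string of corigging $-1$, shorten it by $1$, and make it singular. Keep the **riggings** of all other strings. If the chosen string had length $k$, then $P_c(l)$ changes by $A_{ca}$ for $l\ge k$, and is unchanged for $l<k$.

**Lemma 2.** *In the notation of §2.3, let $K\subseteq J$ be an ideal and let $a$ be a colour. If some $p\in J$ of colour $a$ is addable to $K$, then*
$$\varepsilon_a^*(y_K)=1\qquad\text{and}\qquad e_a^*y_K=y_{K\cup\{p\}}.$$
*Otherwise $\varepsilon_a^*(y_K)=0$.*

*Proof.* The strings already shortened are singular in $y_K$. Let $S$ be any other nonempty $a$-string, and let $l$ be its length. The set $K(l)=\{q\in K:\ell_q\le l\}$ is an ideal.

In passing from $x$ to $y_K$, the change of $\mu$ adds $-\mathrm{wt}_a(\omega)$ to $P_a(l)$, and each $q\in K(l)$ of colour $c$ adds $A_{ac}$. Therefore
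$$(\text{corigging of $S$ in }y_K)=(\text{corigging of $S$ in }x)-\mathrm{wt}_a\big(b_{K(l)}\big)\ \ge\ -1 .$$
By (H2), equality holds exactly when $S$ is singular in $x$ and some $p$ of colour $a$ is addable to $K(l)$.

If equality holds, then $S$ is a candidate at $p$, so $p\in J$ and $\ell_p\le l$. As $p\notin K(l)$, it follows that $p\notin K$, so $p$ is addable to $K$. This proves the last assertion of the lemma.

Now let $p\in J$ of colour $a$ be addable to $K$. By (H1), $p$ is the only such element, and every $q\in K$ whose colour is equal or adjacent to $a$ satisfies $q<p$. So no candidate at $p$ has been shortened in $y_K$. If a candidate at $p$ has length $l$, then $p$ is addable to $K(l)$. Together with the previous paragraph, this shows that the $a$-strings of corigging $-1$ in $y_K$ are exactly the candidates at $p$.

Thus $e_a^*$ shortens $S_p$ and makes it singular. The previously shortened strings of equal or adjacent colour have length $\ell_q-1<\ell_p$, so they stay singular. Those of other colours are unaffected. ∎

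A *run from $x$* is a sequence $(b_0,y_0),\dots,(b_R,y_R)$ of the following kind. We have $b_0=\omega$, and $y_0$ is $x$ regarded over $\mu-\omega$ with the same riggings. Each step has the form
$$(b_{j+1},y_{j+1})=(f_ab_j,\ e_a^*y_j)\qquad\text{for some colour $a$ with }\varepsilon_a^*(y_j)=1 .$$
The run is *complete* if $y_R$ is admissible.

By Lemma 2 and (H2), the runs are exactly the sequences of pairs $(b_K,y_K)$ in which $K$ grows from $\varnothing$ through ideals contained in $J$, one element at a time. Moreover, $y_K$ is admissible exactly when $K=J$. This gives:

**Corollary 3.** *Complete runs from $x$ exist, and each of them satisfies $b_R\otimes y_R=\delta_\omega(x)$. At a step of colour $a$ we have $\mathrm{wt}_a(b_j)=1$. Throughout a run, $\mathrm{wt}(b_j)+\mathrm{wt}(y_j)=\mathrm{wt}(x)$.*

## 4. Comparing $F_i$ with one operator $e_a^*$

**Lemma 4.** *Let $y$ be a configuration.*

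*(a) Let $\varepsilon_a^*(y)=1$. Suppose that $F_i$ and $e_a^*$ choose distinct strings $S$ and $T$ of $y$. Suppose also that $S$ is still a valid choice for $F_i$ in $e_a^*y$, and that $T$ is still a valid choice for $e_a^*$ in $F_iy$. Then $e_a^*F_iy=F_ie_a^*y$.*

*(b) Let $a\ne i$. Then $\varepsilon_a^*(F_iy)=\varepsilon_a^*(y)$. If this number is $1$, then $\varepsilon_i(e_a^*y)=\varepsilon_i(y)$ and $e_a^*F_iy=F_ie_a^*y$.*

*Proof.* (a) In either order, $S$ is lengthened and its rigging drops by $1$, $T$ is shortened and ends up singular, and every other rigging changes according to (2).

(b) The operator $F_i$ preserves the lengths and coriggings of $a$-strings, and $e_a^*$ preserves the lengths and riggings of $i$-strings. Now apply (a). ∎

For $a=i$ we need the concavity of vacancy numbers. Let $M(l)$ be the number of $i$-strings of length $l$. Let $N(l)$ be the number of strings of length $l$ whose colour is adjacent to $i$. Since $2Q_l(\lambda)-Q_{l-1}(\lambda)-Q_{l+1}(\lambda)$ counts the rows of $\lambda$ of length $l$,
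$$
2P_i(l)-P_i(l-1)-P_i(l+1)\ \ge\ N(l)-2M(l)\qquad(l\ge1).\tag{4}
$$

A *gap* is an interval $[l_1,l_2]$ in which $l_1\ge0$ is the length of an $i$-string and $l_2$ is the next larger such length, or $\infty$ if there is none. By (4), $P_i$ is concave on each gap. It is eventually constant, so it is nondecreasing on the last gap. Concavity and (4) give:

> **(G)** On a gap $[l_1,l_2]$ we have $P_i\ge\min(P_i(l_1),P_i(l_2))$. If equality holds at an interior point, then $P_i$ is constant on the gap and $N=0$ in its interior.

**Lemma 5.** *Let $y$ be a configuration with $t:=\varepsilon_i^*(y)\in\{0,1\}$, and put $\kappa=\varphi_i(y)+t$. Then $\kappa\ge0$, and the following hold.*

*(a) If $\kappa>0$, then $\varepsilon_i^*(F_iy)=t$.*

*(b) If $t=\kappa=0$, then $\varepsilon_i^*(F_iy)=1$ and $e_i^*F_iy=y$.*

*(c) If $t=1$, then $\varepsilon_i(e_i^*y)\le\varepsilon_i(y)$. If also $\kappa>0$, then equality holds and $e_i^*F_iy=F_ie_i^*y$.*

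*Proof.* All vacancy numbers in this proof are those of $y$. Put $m=-\varepsilon_i(y)$ and
$$d(l)=P_i(l)-m+t,$$
so that $d(\infty)=\kappa$. Call an $i$-string of $y$ *low* if its rigging is $m$, and *high* if its corigging is $-t$. For any $i$-string of length $l$,
$$
d(l)=(\text{rigging}-m)+(\text{corigging}+t).\tag{5}
$$
Both summands are nonnegative integers. The first vanishes exactly for low strings, and the second exactly for high strings. So $d\ge0$ at the lengths of $i$-strings. By (G) and monotonicity on the last gap, $d\ge0$ everywhere. In particular $\kappa\ge0$.

Let $S$ be a longest low string, of length $\ell$. The operator $F_i$ turns it into a string $S^+$ and keeps the other coriggings. If $t=1$, let $T$ be a shortest high string, of length $k\ge1$. The operator $e_i^*$ turns it into a string $T^-$ and keeps the other riggings. By the definitions,
$$
\begin{aligned}
\text{corigging of }S^+&=\big(P_i(\ell+1)-2\big)-(m-1)=-t+\big(d(\ell+1)-1\big),\\
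\text{rigging of }T^-&=P_i(k-1)=m+\big(d(k-1)-1\big).
\end{aligned}\tag{6}
$$

Suppose that $t=\kappa=0$. Then $d$ vanishes on the last gap. By (5), the longest $i$-strings are low and singular, so this gap is $[\ell,\infty]$ and $S$ is singular. By (G), no string of adjacent colour is longer than $\ell$. Hence $F_i$ changes only $S$. By (6), $S^+$ has corigging $-1$. It is the only $i$-string with negative corigging, so $e_i^*$ turns it back into $S$. This proves (b).

By (G), if $d$ is positive at one end of a gap, then it is positive in the interior. The gap starting at $\ell$ ends either at $\infty$ or at the length of a string that is not low. The gap ending at $k$ starts at the length of a string that is not high. Hence
$$
d(\ell+1)\ge1\ \text{ if }\kappa>0,\qquad\qquad d(k-1)\ge1\ \text{ if }t=1.\tag{7}
$$
Together with (6), this proves (a) for $t=0$, and the inequality in (c).

From now on let $t=1$ and $\kappa>0$. By (6) and (7), the $i$-strings of $F_iy$ have coriggings at least $-1$, and those of $e_i^*y$ have riggings at least $m$. We must show that both bounds are attained and that $e_i^*F_iy=F_ie_i^*y$.

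If $S=T$, then $d(\ell)=0$, so every $i$-string of length $\ell$ is both low and high. We can therefore choose $S\neq T$ except in the first of the following cases.

*Case 1: $S=T$ is the only $i$-string of length $\ell$.* Here $d(\ell)=0$, and (4) gives
$$d(\ell-1)+d(\ell+1)+N(\ell)\le2.$$
By (7), $d(\ell-1)=d(\ell+1)=1$ and $N(\ell)=0$. By (6), $S^+$ is then a shortest $i$-string of corigging $-1$ in $F_iy$, and $T^-$ is a longest $i$-string of rigging $m$ in $e_i^*y$. So both composites act twice on $S$ and restore the lengths of $y$.

The final rigging of $S$ is $P_i(\ell)=m-1$ in $e_i^*F_iy$, and it is $m-1$ in $F_ie_i^*y$. The shift (2) applies to the other strings of length $>\ell$ in the first composite, and to those of length $>\ell-1$ in the second. No other string of colour $i$ or of adjacent colour has length $\ell$, so the results agree.

*Case 2: $S\ne T$, and $d(l)=1$ for some $l$ with $\ell<l<k$.* Strings longer than $\ell$ are not low, and strings shorter than $k$ are not high. By (5), $d(\ell)\ge1$, $d(k)\ge1$, and $d\ge2$ at the length of any $i$-string strictly between. So $l$ is interior to a gap contained in $[\ell,k]$, and by (G) we have $d=1$ on that gap. The gap must therefore be $[\ell,k]$ itself. Thus $P_i=m$ on $[\ell,k]$, and no string of colour $i$ or of adjacent colour has length strictly between $\ell$ and $k$. In particular, $T$ has rigging $m+1$.

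By (6), $S^+$ has corigging $-1$ and is shorter than $T$, so $e_i^*$ acts on $S^+$ in $F_iy$. Likewise $T^-$ has rigging $m$ and is longer than $S$, so $F_i$ acts on $T^-$ in $e_i^*y$. Both composites restore the lengths of $y$.

The final riggings of $(S,T)$ are $(P_i(\ell),\,m+1-2)$ in $e_i^*F_iy$, and $(m,\,m-1)$ in $F_ie_i^*y$. These are equal. The shift (2) applies to the other strings of length $>\ell$ in the first composite, and to those of length $>k-1$ in the second. Again the results agree.

*Case 3: $S\neq T$, and $d(l)\neq1$ whenever $\ell<l<k$.* By (6) and (7), if $S^+$ is shorter than $T$, then its corigging exceeds $-1$. So $T$ is still a shortest $i$-string of corigging $-1$ in $F_iy$. Similarly, if $T^-$ is longer than $S$, then its rigging exceeds $m$. So $S$ is still a longest $i$-string of rigging $m$ in $e_i^*y$. Lemma 4(a) applies. ∎

Taking $t=0$, and using Lemma 4(b) for the other colours, we recover a fact from [Sch2]: for admissible $x$,
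$$
\varphi_i(x)\ge0,\qquad\text{and}\qquad f_ix\ne0\iff\varphi_i(x)>0.\tag{8}
$$
By (3) and (8), $\varphi_i(x)$ is the number of times that $f_i$ can be applied to $x$, and each application turns the last $+$ in the signature of $x$ into a $-$. So (1) and the signature rule apply as usual to tensor products whose last factor is $\mathrm{Adm}(\mu)$.

## 5. The box-removal map commutes with $f_i$

**Proposition 6.** *The map $\delta_\omega\colon\mathrm{Adm}(\mu)\to V\otimes\mathrm{Adm}(\mu-\omega)$ satisfies $\delta_\omega(f_ix)=f_i\delta_\omega(x)$ for all $x$ and $i$, where $\delta_\omega(0)=0$.*

*Proof.* Take a complete run $(b_j,y_j)_{0\le j\le R}$ from $x$, and write $(b,y)=(b_R,y_R)$. By Corollary 3, $\delta_\omega(x)=b\otimes y$. Put
$$\theta_j=\varphi_i(y_j)+\mathrm{wt}_i(b_j)=\varepsilon_i(y_j)+\mathrm{wt}_i(x),$$
so that $\theta_0=\varphi_i(x)$.

A step of colour $a\ne i$ does not change $\theta_j$, by Lemma 4(b). At a step of colour $i$ we have $\mathrm{wt}_i(b_j)=1=\varepsilon_i^*(y_j)$, so $\theta_j$ is the number $\kappa$ of Lemma 5 for $y_j$. By Lemma 5(c), the sequence $(\theta_j)$ is therefore nonincreasing, and it is constant if $\theta_0>0$.

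Suppose that $f_ix=0$. Then $\theta_0=0$, so $\theta_R\le0$, and
$$0\le\varphi_i(y)\le-\mathrm{wt}_i(b).$$
Hence $f_ib=0$ and $\varepsilon_i(b)\ge\varphi_i(y)$. By (1), $f_i(b\otimes y)=0$.

Suppose that $f_ix\neq0$. Then $\theta_j=\theta_0>0$ for all $j$. Since $F_i$ does not depend on $\mu$, the configuration $F_iy_0$ is $f_ix$ regarded over $\mu-\omega$. By Lemma 4(b) and Lemma 5(a),(c),
$$(b_0,F_iy_0),\ (b_1,F_iy_1),\ \dots,\ (b,F_iy)$$
is a run from $f_ix$. We complete it and apply Corollary 3.

* If $\varphi_i(y)>0$, then $F_iy=f_iy$ is admissible, so $\delta_\omega(f_ix)=b\otimes f_iy$. As $\theta_R>0$, we have $\varphi_i(y)>\max(0,-\mathrm{wt}_i(b))=\varepsilon_i(b)$.
* If $\varphi_i(y)=0$, then by Lemma 5(b) one more step, of colour $i$, leads to $(f_ib,y)$. So $\delta_\omega(f_ix)=f_ib\otimes y$. Here $\varepsilon_i(b)\ge\varphi_i(y)$.

In both cases the result is $f_i(b\otimes y)$, by (1). ∎

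## 6. Proof of Theorem 1

Consider sets of the form $W'\otimes\mathrm{Adm}(\mu)$, where $W'$ is a possibly empty tensor product of vector and spin crystals. Call a partially defined map $\psi$ between two such sets *compatible* if it preserves weights and the following holds for every $u$ in its domain and every $i$: the element $f_iu$ is $0$ or lies in the domain, and $\psi(f_iu)=f_i\psi(u)$, where $\psi(0)=0$.

A compatible map preserves $\varphi_i$, which counts the possible applications of $f_i$. It therefore also preserves $\varepsilon_i=\varphi_i-\mathrm{wt}_i$. By (1), if $\psi$ is compatible then so is $\mathrm{id}\otimes\psi$. Composites of compatible maps are compatible.

**Step 1: columns of letters.** The maps $\delta_\omega$ are compatible by Corollary 3 and Proposition 6. A splitting map preserves admissibility, weight and $\varphi_i$, and commutes with $F_i$ by (2). So it is compatible by (8). Hence the column map at a non-spin node is compatible, and so is $\Delta$.

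**Step 2: spin columns.** Let $u$ be an admissible configuration or a spin column, and put $\hat0=0$. Doubling multiplies weights by $2$. We claim that
$$
\varepsilon_i(\hat u)=2\varepsilon_i(u),\qquad\varphi_i(\hat u)=2\varphi_i(u),\qquad f_i^2\hat u=\widehat{f_iu}.\tag{9}
$$

Let $u$ be a configuration. Doubling multiplies riggings and coriggings by $2$, so $\hat u$ is admissible and the first two identities hold. Suppose that $F_i$ chooses in $u$ a string of length $\ell$ and rigging $m$. In $\hat u$ it chooses the doubled string, and gives it length $2\ell+1$ and rigging $2m-1$. Longer $i$-strings had rigging at least $2m+2$, so all other $i$-strings now have rigging at least $2m$. A second application of $F_i$ therefore acts on the same string. The other strings have even length, so each receives the shift (2) twice or not at all. Thus $F_i^2\hat u=\widehat{F_iu}$, and the third identity follows from (3) and (8).

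Let $u=\sigma$ be a spin column, and let $i<n$. Exactly two letters of $\hat\sigma$ contribute to its $i$-signature:

| $(\sigma_i,\sigma_{i+1})$ | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|
| letters, in order | $i+1,\ i$ | $\bar i,\ \overline{i+1}$ | $\overline{i+1},\ i$ | $\bar i,\ i+1$ |
| signature | $-+$ | $-+$ | $++$ | $--$ |

The first two signatures cancel, and $f_i^2$ turns the third pair of letters into the fourth, leaving the word decreasing. This gives (9). The case $i=n$ follows from the case $i=n-1$ by exchanging the letters $n$ and $\bar n$.

For $v=\sigma\otimes y$ put $\hat v=\hat\sigma\otimes\hat y$. If $\varepsilon_i(\sigma)\ge\varphi_i(y)$, then two successive applications of $f_i$ to $\hat v$ both act on $\hat\sigma$. Otherwise $\varepsilon_i(\hat\sigma)\le\varphi_i(\hat y)-2$, and both act on $\hat y$. In either case $f_i^2\hat v=\widehat{f_iv}$.

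Now let $C$ be a spin column map and suppose that $C(x)=v$. Then
$$\Delta\big(\widehat{\gamma f_ix}\big)=\Delta\big(f_i^2\,\widehat{\gamma x}\big)=f_i^2\hat v=\widehat{f_iv}.$$
So $C$ is compatible.

**Step 3: the operators $f_i$.** By Steps 1 and 2, $\Psi$ is compatible. Let $x$ be of highest weight, and write $\Psi(x)=w\otimes z$. By the signature rule,
$$0\le\varepsilon_i(z)\le\varepsilon_i(w\otimes z)=\varepsilon_i(x)=0.$$
So $\mathrm{wt}_i(z)=\varphi_i(z)\ge0$ for all $i$. Let $k_a$ be the total length of the $a$-strings of $z$. Since $z$ lies over the empty $\mu$,
$$0\le\sum_ak_a\,\mathrm{wt}_a(z)=-\sum_{a,c}A_{ac}k_ak_c .$$
The Cartan matrix is positive definite, so $z$ is the empty configuration $\varnothing$.

As $\varphi_i(\varnothing)=0$, we have $f_i(w'\otimes\varnothing)=f_iw'\otimes\varnothing$ for every $w'\in W$. The set $\mathrm{RC}(B)$ is generated by its highest weight elements under the $f_i$. Hence every $x\in\mathrm{RC}(B)$ satisfies
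$$
\Psi(x)=\Phi(x)\otimes\varnothing,\qquad\Phi(f_ix)=f_i\Phi(x),\qquad\varepsilon_i(\Phi(x))=\varepsilon_i(x).\tag{10}
$$

**Step 4: the operators $e_i$.** By (10), $e_ix=0$ if and only if $e_i\Phi(x)=0$. If both are nonzero, surjectivity gives $x'\in\mathrm{RC}(B)$ with $\Phi(x')=e_i\Phi(x)$. Then $\Phi(f_ix')=\Phi(x)$, so $f_ix'=x$ by injectivity. By (3), $e_ix=x'$. Thus $e_ix\in\mathrm{RC}(B)$ and $\Phi(e_ix)=e_i\Phi(x)$. This completes the proof of Theorem 1. ∎

## 7. A weaker hypothesis

Bijectivity was used only in Step 4, and the factorization of $\delta_\omega$ supplies what that step needs.

**Proposition 7.** *Suppose only that $\Psi$ is defined on the highest weight elements of $\mathrm{RC}(B)$, which is automatic if $B$ has no spin factor. Then $\Phi$ is a crystal isomorphism from $\mathrm{RC}(B)$ onto a union of connected components of $W$. This union is $B$ if $\Phi$ maps the highest weight configurations onto the classically highest weight elements of $B$.*

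*Proof.* Steps 1–3 show that $\Phi$ is defined on $\mathrm{RC}(B)$ and satisfies (10).

If $e_a^*$ shortens a string of length $k$, then the coriggings of the other $a$-strings of length at least $k$ rise by $2$ and become positive. So the shortened string is a longest singular $a$-string of $e_a^*y$. Lengthening it and giving it corigging $-1$, with the other riggings kept, recovers $y$. Thus $e_a^*$ is injective.

The letter $b_J$ determines $J$. By Lemma 2, $y_J$ is obtained from $y_\varnothing$ by a product of operators $e_a^*$ that can be chosen to depend only on $J$. Hence $\delta_\omega$ is injective. Splitting and doubling are injective too, so $\Psi$ is injective, and by (10) so is $\Phi$.

By (10), the image of $\Phi$ is generated under the $f_i$ by highest weight elements of $W$. Each connected component of $W$ is the crystal of an irreducible module, generated under the $f_i$ by its unique highest weight element [Kas]. So the image is a union of components, and Step 4 applies with this image in place of $B$. Finally, a union of components is determined by its highest weight elements. ∎
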